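\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Bq}{\dot{B}^{-1}_{\infty,q}}
\newcommand{\nn}[1]{\left\|#1\right\|_{L^2L^2}}

\begin{document}

\title{The higher iterates for the Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Picard expansion for the Navier-Stokes equation with data $v_0+w_0$ contains a term of degree $k$ in $v_0$ and $m$ in $w_0$. We find, in every dimension, all $k,m,q$ for which this term at a fixed time is bounded on $L^2\times\Bq$. Germain had treated the second iterate.

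In dimension three we then show that the expansion governs all Leray solutions. Around a solution $w$ for which $\eps=\sup\sqrt t\,\|w(t)\|_\infty$ is small, every Leray solution is given by one polynomial of degree five in the perturbation $v_0\in L^2$, up to an error $O(\|v_0\|_2^{6-C\eps})$. The order six is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation}

We study, on $\R^d$ with $d\geq2$, the system
$$
(NS)\qquad \partial_tu-\Delta u+\PP\dv(u\otimes u)=0,\qquad u_{|t=0}=u_0 .
$$
The Leray projector $\PP$ has symbol $P(\xi)=I-\xi\otimes\xi/|\xi|^2$, and all initial data are divergence free. Our conventions are $(f\otimes g)_{ij}=f^ig^j$, $(\nabla f)_{ij}=\partial_jf^i$ and $(\dv A)^i=\partial_jA_{ij}$. In integral form,
$$
u=e^{t\Delta}u_0+B(u,u),\qquad B(f,g)(t)=-\int_0^te^{(t-s)\Delta}\PP\dv(f\otimes g)(s)\,ds .
$$

\subsection{Iterative resolution of $(NS)$}

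Iteration produces the formal series
$$
u=\sum_{n\geq1}F_n(u_0),\qquad F_1=e^{t\Delta}u_0,\qquad F_n=\sum_{i=1}^{n-1}B(F_i,F_{n-i}).
$$
Koch and Tataru~\cite{KT} proved that it converges for small data in $\nabla BMO$. If $u_0=v_0+w_0$, we call $F_{k,m}$ the part of $F_{k+m}$ which has degree $k$ in $v_0$ and $m$ in $w_0$. By scaling one time is enough, and we set
$$
T_{k,m}(v_0,w_0)\overset{def}{=}F_{k,m}|_{t=1}.
$$

Germain~\cite{G2} studied the second iterate. He showed that $T_{1,1}$ is bounded from $L^2\times\dot B^{-1}_{\infty,\infty}$ to $L^2$, that $T_{0,2}$ is bounded on $\nabla BMO$, and that $T_{0,2}$ is not bounded from $\Bq$ to $\mathcal S'$ if $q>2$. The quadratic term also drives the ill-posedness theorems in $\Bq$ of Bourgain and Pavlovi\'c~\cite{BP} ($q=\infty$), Yoneda~\cite{Y} ($q>2$) and Wang~\cite{W} ($q\leq2$), in which the solution is measured in a Besov norm. See~\cite{CLY} for recent work on uniqueness in these spaces.

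Our first result decides the boundedness of $T_{k,m}$ for all $k$, $m$ and $q$. A second threshold appears, which the second iterate does not see: the degree in $v_0$ cannot exceed the Sobolev exponent $2d/(d-2)$.

\subsection{$L^2$ stability of solutions}

Let $d=3$. A \emph{Leray solution}~\cite{L} on $[0,T]$ is a weak solution $u\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$ such that
$$
\|u(t)\|_2^2+2\int_s^t\|\nabla u\|_2^2\leq\|u(s)\|_2^2\qquad(s\leq t\leq T)
$$
for $s=0$ and almost every $s$. It satisfies the integral equation and is strongly continuous in $L^2$ at $t=0$.

The energy method bounds $\|u-w\|_2$ by a multiple of $\|u_0-w_0\|_2$ when $w$ lies in a Prodi-Serrin class, or in the larger classes of~\cite{GP,G1}. It does not reach all Koch-Tataru solutions, and this motivated the study of $T_{1,1}$ in~\cite{G2}. Chemin~\cite{Ch}, Barker~\cite{B} and Lemari\'e-Rieusset~\cite{LR2} later obtained weak-strong uniqueness for these solutions under additional assumptions on the data. In the other direction, the preprints~\cite{HWY,HQSZ} construct non-unique Leray solutions. After rescaling, their data are arbitrarily small in $L^2$.

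The flow is thus not expected to be single valued on any $L^2$ neighbourhood of the origin. Our second result is that it nevertheless has a Taylor expansion of order five in $L^2$, at the origin and at every solution which is small in a weak scale-invariant sense. At the origin it has none of order six.

\section{Harmonic analysis background}

\subsection{Besov spaces and the heat flow}

We refer to~\cite{LR1} for the following facts. If $(\Delta_j)$ is a Littlewood-Paley decomposition and $s>0$,
\begin{equation}\label{besov}
\|f\|_{\dot B^{-s}_{p,q}}\overset{def}{=}\big\|2^{-js}\|\Delta_jf\|_p\big\|_{\ell^q}\sim\big\|t^{s/2}\|e^{t\Delta}f\|_p\big\|_{L^q(dt/t)} .
\end{equation}
One has $L^2\hookrightarrow\dot B^{d/p-d/2}_{p,2}$ for $p>2$, and $\dot B^{-1}_{\infty,2}\hookrightarrow\nabla BMO\hookrightarrow\dot B^{-1}_{\infty,\infty}$. For $1\leq r\leq p\leq\infty$,
\begin{equation}\label{oseen}
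\|e^{t\Delta}\PP\dv A\|_p\lesssim t^{-\frac12-\frac d2(\frac1r-\frac1p)}\|A\|_r .
\end{equation}
By~\cite{KT}, $B$ is bounded for the norm
$$
\|f\|_{KT}=\sup_t\sqrt t\,\|f(t)\|_\infty+\sup_{x,R}\Big(R^{-d}\int_0^{R^2}\!\!\int_{B(x,R)}|f|^2\Big)^{1/2},
$$
and consequently
\begin{equation}\label{kt}
\|F_{0,m}\|_{KT}\leq(C\|w_0\|_{\nabla BMO})^m .
\end{equation}

\subsection{Maximal functions}

We write $\cM f$ for the uncentered maximal function, which is bounded on $L^2$ and of weak type $(1,1)$. We write $\cM_Rf(y)$ for the supremum of the averages of $|f|$ over the balls containing $B(y,R)$. Fix a smooth probability density $\eta$ supported in the unit ball, and put $f_R(y)=\int\eta(h)f(y-Rh)\,dh$ for $R\geq0$. Then
\begin{equation}\label{moll}
|\nabla f_R|+|\partial_Rf_R|\lesssim\cM_R\nabla f .
\end{equation}
By Hardy's inequalities we mean the boundedness on $L^2(0,\infty)$ of $b\mapsto\frac1t\int_0^tb$ and of $b\mapsto\int_t^\infty(1+\log\frac st)\,b(s)\frac{ds}s$. Both follow from Minkowski's inequality after setting $s=\lambda t$.

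\subsection{The div-curl lemma}

Let $d=3$. By~\cite{CLMS} and $\mathcal H^1$-$BMO$ duality, if $\Pi\in L^\infty$, $\phi\in H^1$ and $E\in L^2$ is divergence free,
\begin{equation}\label{dc1}
\Big|\int\Pi\,E\cdot\nabla\phi\Big|\lesssim\|\Pi\|_{BMO}\|E\|_2\|\nabla\phi\|_2 .
\end{equation}
It follows that for $A\in\bigcap_nH^n$ and $\phi,\psi\in H^1$,
\begin{equation}\label{dc2}
\Big|\int(\PP\dv A\cdot\nabla\phi)\,\psi\Big|\lesssim\|A\|_\infty\|\nabla\phi\|_2\|\nabla\psi\|_2 .
\end{equation}
Indeed $\PP\dv A=\operatorname{curl}\Psi$ with $\|\Psi\|_{BMO}\lesssim\|A\|_\infty$, and the integral is $\int\Psi\cdot(\nabla\psi\times\nabla\phi)$.

\section{Main results}

We say that $T_{k,m}$ is bounded from $L^2\times E$ to $E'$ if $\|T_{k,m}(v_0,w_0)\|_{E'}\lesssim\|v_0\|_2^k\|w_0\|_E^m$ for Schwartz data. Boundedness to $\mathcal S'$ means that this holds for each $\langle T_{k,m},\varphi\rangle$, $\varphi\in\mathcal S$. Put
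$$
k_*=\frac{2d}{d-2}\quad(k_*=\infty\mbox{ if }d=2),\qquad r_0=\infty,\quad r_1=2,\quad r_k=1\ \ (k\geq2).
$$

\begin{theorem}\label{th1}
Let $d\geq2$, $k,m\geq0$, $k+m\geq1$ and $1\leq q\leq\infty$.

(i) The operator $T_{k,m}$ is bounded from $L^2\times\Bq$ to $L^{r_k}\cap L^\infty$ in the following cases:
\begin{itemize}
\item $k<k_*$, and either $m\leq1$ or $q\leq2$;
\item $k=k_*$, and either $m=0$ or $m=q=1$.
\end{itemize}
If $k<k_*$, it is also bounded on $L^2\times\nabla BMO$.

\medskip

(ii) In every other case, $T_{k,m}$ is not bounded from $L^2\times\Bq$ to $\mathcal S'$.
\end{theorem}

Let now $d=3$, let $w$ be a solution, and put $\cL f=B(w,f)+B(f,w)$. The formal expansion of $u-w$ in powers of $v_0=u_0-w_0$ has terms
$$
G_1=(1-\cL)^{-1}e^{t\Delta}v_0,\qquad G_k=(1-\cL)^{-1}\sum_{i=1}^{k-1}B(G_i,G_{k-i}),
$$
where $(1-\cL)^{-1}$ stands for the Neumann series.

\begin{theorem}\label{th2}
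There exist absolute constants $\eps_0,C>0$ with the following property. Let $w$ be a Leray solution on $[0,T]\times\R^3$ with
$$
\eps\overset{def}{=}\sup_{0<t\leq T}\sqrt t\,\|w(t)\|_\infty\leq\eps_0 .
$$
Let $v_0\in L^2$, let $u$ be any Leray solution with data $w_0+v_0$, and let $0<t\leq T$.

(i) One has $\|u(t)-w(t)\|_2\leq(1+C\eps)\|v_0\|_2$.

\medskip

(ii) For $k\leq5$, $v_0\mapsto G_k(t)$ is a bounded homogeneous polynomial of degree $k$ from $L^2$ to $L^2\cap L^\infty$. With $\delta=t^{-1/4}\|v_0\|_2$,
$$
\Big\|u(t)-w(t)-\sum_{k=1}^nG_k(t)\Big\|_2\leq
\begin{cases}Ct^{1/4}\delta^{\,n+1}&\mbox{if }1\leq n\leq4,\\ Ct^{1/4}\delta^{\,6-C\eps}&\mbox{if }n=5.\end{cases}
$$

(iii) For $w=0$ and $t=1$, the error $O(\|v_0\|_2^6)$ is optimal: no polynomial $Q$ of degree at most six satisfies $\langle u(1)-Q(v_0),\varphi\rangle=o(\|v_0\|_2^6)$ for every $\varphi\in\mathcal S$. This remains true if only global smooth solutions are considered.
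\end{theorem}

Let us relate these statements to the questions of the introduction.

\begin{itemize}
\item The cases $(k,m)=(1,1)$ and $(0,2)$ of Theorem~\ref{th1} are those of~\cite{G2}, and the positive statement for $k=0$ is due to Koch and Tataru. We are not aware of an earlier determination of the remaining cases.

\item If $w_0\in L^2$ is small in $\nabla BMO$, Theorem~\ref{th2} applies to the Koch-Tataru solution, and $G_k=\sum_mF_{k,m}$. The bounded iterates with $k\leq5$ therefore add up to the Taylor polynomial of the Leray flow. No Carleson condition is assumed, however: for $e^{t\Delta}w_0$, the quantity $\eps$ is just the norm of $\dot B^{-1}_{\infty,\infty}$.

\item Point $(i)$ of Theorem~\ref{th2}, which contains weak-strong uniqueness, is the case of order zero. Point $(ii)$ also applies where uniqueness may fail: any two Leray solutions issued from $w_0+v_0$ agree at a given time up to $O(\|v_0\|_2^{6-C\eps})$. Smallness is only needed near $t=0$; see the remark in Section~\ref{sectaylor}.

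\item We do not prove that the loss $C\eps$ is necessary, although the unboundedness of $T_{6,1}$ on $L^2\times\nabla BMO$ suggests it.
\end{itemize}

Several tools are borrowed. Our weighted norms are variants of Kato's~\cite{K}. The counterexamples iterate the interaction of two high frequencies used in~\cite{G2,BP}, and the matrix $\iint u\otimes u$ behind the threshold $k_*$ is familiar from large time asymptotics~\cite{FM}. Weak solutions were compared with finitely many Picard iterates, for data in critical Besov spaces, in~\cite{AB}. The proof of Theorem~\ref{th2}$(i)$ draws on relative energies with a shift~\cite{LV}, Lipschitz truncation~\cite{AF}, and maximal function estimates for flows~\cite{CDL}.

\section{Multilinear operators}

\subsection{Weighted estimates}

Introduce the scale-invariant quantities
$$
[f]_r(t)=t^{\frac12-\frac d{2r}}\|f(t)\|_r,\qquad\langle f\rangle_r=[f]_r+[f]_\infty .
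$$
Note that $\langle f\rangle_{r'}\lesssim\langle f\rangle_r$ if $r'\geq r$, and $\sqrt t\,[f\otimes g]_r\leq[f]_{r'}[g]_{r''}$ if $\frac1r=\frac1{r'}+\frac1{r''}$. For $r\leq p$, (\ref{oseen}) gives
\begin{equation}\label{basic}
[B(f,g)]_p(t)\lesssim\int_0^{t/2}\Big(\frac st\Big)^{\frac d{2r}}\sqrt s\,[f\otimes g]_r\frac{ds}s+\int_{t/2}^t\Big(1-\frac st\Big)^{-\frac12}\sqrt s\,[f\otimes g]_p\frac{ds}s .
\end{equation}
Let $\alpha=(d-2)/4$, and let $\cX^k_{r,\rho}$ be the space with norm $\|t^{k\alpha}\langle f\rangle_r\|_{L^\rho(dt/t)}$. Fix $2<p_0<\min(4,k_*)$ and set
\begin{gather*}
\cY_0=\cX^0_{\infty,\infty},\qquad\cY_1=\cX^1_{2,\infty}\cap\cX^1_{p_0,2},\qquad\cY_2=\cX^2_{1,\infty}\cap\cX^2_{p_0/2,1},\\
\cY_k=\cX^k_{1,\infty}\cap\cX^k_{1,1}\quad(k\geq3).
\end{gather*}

\begin{proposition}\label{propB}
On any interval $(0,T]$, with constants independent of $T$ and with its arguments in either order, $B$ is bounded
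\begin{itemize}
\item[(a)] from $\cY_i\times\cY_j$ to $\cY_{i+j}$ if $1\leq i+j<k_*$;
\item[(b)] from $\cY_i\times\cY_j$ to $\cX^{k_*}_{1,\infty}$ if $i,j\geq1$ and $i+j=k_*$;
\item[(c)] from $(\cY_0\cap\cX^0_{\infty,1})\times\cX^{k_*}_{1,\infty}$ to $\cX^{k_*}_{1,\infty}$ if $d\geq3$.
\end{itemize}
\end{proposition}

\textsc{Proof:} Let $k=i+j$ and $\frac1r=\frac1{r'}+\frac1{r''}\in(0,1]$. By~(\ref{basic}),
$$
t^{k\alpha}\langle B(f,g)\rangle_r\lesssim\int_0^t\Big(\frac st\Big)^{\frac d{2r}-k\alpha}\Big(1-\frac st\Big)^{-\frac12}\,s^{i\alpha}\langle f\rangle_{r'}\;s^{j\alpha}\langle g\rangle_{r''}\,\frac{ds}s .
$$
This is a convolution on the multiplicative group. If $kr<k_*$ its kernel is integrable, so it preserves every $L^\rho(dt/t)$. If $kr=k_*$ it maps $L^1\cap L^\infty$ to $L^\infty$. H\"older's inequality now gives (c), and also (a) when $ij=0$ or $i=j=1$. In the other cases take $r'=r''=2$, and use that $\cY_i\subset\cX^i_{2,\infty}$ for $i\geq1$ and $\cY_i\subset\cX^i_{2,1}$ for $i\geq2$. $\blacksquare$

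\subsection{Symbols}

Given complex data $(c_i)_{i\in I}$, put $F_{\{i\}}=e^{t\Delta}c_i$ and $F_I=\sum_{\emptyset\neq J\subsetneq I}B(F_J,F_{I\setminus J})$. This is symmetric and multilinear. It equals $k!\,m!\,F_{k,m}$ when $k$ of the data are $v_0$ and the other $m$ are $w_0$.

A \emph{wave} is a pair $p=(\xi,e)\in\R^d\times\mathbb C^d$ with $e\cdot\xi=0$. We identify it with the field $e\exp(ix\cdot\xi)$. For a family of waves, $F_I=a_I(t)\exp(ix\cdot\xi_I)$, where $\xi_I=\sum_I\xi_i$, $a_{\{i\}}=\exp(-t|\xi_i|^2)e_i$, and
\begin{equation}\label{symbol}
a_I(t)=-i\int_0^t\exp(-(t-s)|\xi_I|^2)P(\xi_I)Q_I(s)\xi_I\,ds,\qquad Q_I=\sum_{\emptyset\neq J\subsetneq I}a_J\otimes a_{I\setminus J}.
\end{equation}
The symbol $a_I$ is a continuous function of the waves, linear in each amplitude $e_i$.

A family of at least two waves is a \emph{cluster} if $\xi_I=0$ and $\xi_J\neq0$ for $\emptyset\neq J\subsetneq I$. Then $Q_I$ decays exponentially, and we call the symmetric matrix $M_I=\int_0^\infty Q_I\,dt$ the \emph{stress} of the cluster. For instance,
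\begin{equation}\label{two}
(\theta,e),\ (-\theta,e')\quad\mbox{has stress}\quad\frac{e\otimes e'+e'\otimes e}{2|\theta|^2}.
\end{equation}
To a symmetric matrix $M$ we attach the waves $\pi_M(\xi)=(\xi,-iP(\xi)M\xi)$. The next lemma says that a cluster of high frequency acts like a single wave.

\begin{lemma}\label{fusion}
Let $(p_i)_{i\in I}$ be a cluster with stress $M$, let $(p_j)_{j\in K}$ be a possibly empty family of waves, and let $p_\circ=\pi_M(\xi_\circ)$. Consider waves such that, as $\lambda\to\infty$,
$$
\lambda^{-1}p_i^\lambda\to p_i\ \ (i\in I),\qquad\xi_I^\lambda\to\xi_\circ,\qquad p_j^\lambda\to p_j\ \ (j\in K).
$$
Then $a^\lambda_{I\cup K}(1)\to a_{\{\circ\}\cup K}(1)$. If moreover $\{\circ\}\cup K$ is a cluster and $\xi^\lambda_{I\cup K}=0$, then $I\cup K$ is a cluster for large $\lambda$, and $M^\lambda_{I\cup K}\to M_{\{\circ\}\cup K}$.
\end{lemma}

Since all the waves are allowed to vary, the convergence is locally uniform in the parameters.

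\textsc{Proof:} Let $t\leq1$. The $a^\lambda_L$ with $L\subset K$ are bounded and converge. For $\emptyset\neq J\subsetneq I$ and $L\subset K$ we have $|\xi^\lambda_{J\cup L}|\sim\lambda$, so the integration in~(\ref{symbol}) gains a factor $\lambda^{-1}$. By induction on the number of waves,
$$
|a^\lambda_J(t)|\lesssim\lambda\exp(-c\lambda^2t),\qquad|a^\lambda_{J\cup L}(t)|\lesssim\exp(-c\lambda^2t)\quad\mbox{if }L\neq\emptyset .
$$
By scaling, $\lambda^{-2}Q_I^\lambda(\lambda^{-2}t)$ converges to $Q_I(t)$ and is $O(\exp(-ct))$. Hence $a^\lambda_I(t)\to a_{\{\circ\}}(t)$ boundedly, for $t>0$.

Let $L\neq\emptyset$. The products in $Q^\lambda_{I\cup L}$ which share $I$ between their two factors are $O(\lambda\exp(-c\lambda^2t))$, so their integrals tend to zero. The other products reproduce the recursion for $a_{\{\circ\}\cup L}$. Induction on $L$ and dominated convergence give the first assertion.

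If $\{\circ\}\cup K$ is a cluster, the frequencies of all proper subfamilies stay away from zero. Then $a^\lambda_L$, and $a^\lambda_{I\cup L}$ for $L\neq K$, are $O(\exp(-ct))$ uniformly. The same argument applies on $(0,\infty)$ and gives the convergence of $\int_0^\infty Q^\lambda_{I\cup K}$. $\blacksquare$

\medskip

For a real vector $e$ and a unit vector $\theta\perp e$, the lemma and~(\ref{two}) show that the pair
\begin{equation}\label{pair}
p_+^\lambda=(\lambda\theta,\lambda e),\qquad p_-^\lambda=\big(\xi_\circ-\lambda\theta,\ \lambda P(\xi_\circ-\lambda\theta)e\big)
\end{equation}
acts in the limit like $\pi_{e\otimes e}(\xi_\circ)$. This lets us rule out cancellations at every order without computing the symbols.

\begin{lemma}\label{nonzero}
(a) For each $n\geq2$, the stresses of the clusters of $n$ waves span the symmetric matrices.

(b) For each $n\geq0$, there are a real vector $e$, a frequency $\xi_\circ\neq0$, and $n$ waves $(p_j)_{j\in K}$ of non-zero frequencies, such that $a_{\{\circ\}\cup K}(1)\neq0$ for $p_\circ=\pi_{e\otimes e}(\xi_\circ)$.
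\end{lemma}

\textsc{Proof:} The matrices $e\otimes e$ span the symmetric matrices, and $M\mapsto P(\xi_\circ)M\xi_\circ$ is onto $\xi_\circ^\perp$ if $\xi_\circ\neq0$. So every wave of frequency $\xi_\circ$ is a linear combination of waves $\pi_{e\otimes e}(\xi_\circ)$. Replace each of these by a pair~(\ref{pair}). By Lemma~\ref{fusion}, any value $a_I(1)$ or $M_I$ for $n$ waves of non-zero frequencies is a limit of linear combinations of such values for $n+1$ waves. Now (a) holds for $n=2$ by~(\ref{two}), and $a_I(1)\neq0$ for a single non-zero wave. Both assertions follow by induction. $\blacksquare$

\section{Proof of $(i)$ in Theorem~\ref{th1}}

By~(\ref{besov}) and the embeddings which follow it,
$$
\|F_{1,0}\|_{\cY_1}\lesssim\|v_0\|_2,\qquad\|F_{0,1}\|_{\cY_0}\lesssim\|w_0\|_{\dot B^{-1}_{\infty,\infty}},\qquad\|F_{0,1}\|_{\cX^0_{\infty,1}}\lesssim\|w_0\|_{\dot B^{-1}_{\infty,1}} .
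$$
If $w_0\in\nabla BMO$, in particular if $q\leq2$, then~(\ref{kt}) bounds every $F_{0,m}$ in $\cY_0$. For $k+m\geq2$,
$$
F_{k,m}=\sum_{(k',m')\neq(0,0),(k,m)}B(F_{k',m'},F_{k-k',m-m'}).
$$
Induction and Proposition~\ref{propB}(a) bound $F_{k,m}$ in $\cY_k$ for $1\leq k<k_*$, as soon as $m\leq1$ or $w_0\in\nabla BMO$. If $k=k_*$, then (b) bounds $F_{k,0}$ in $\cX^k_{1,\infty}$. It also bounds all the terms of $F_{k,1}$ except the two which pair $F_{0,1}$ with $F_{k,0}$. These are covered by (c) when $q=1$. It remains to take $t=1$. $\blacksquare$

\section{Proof of $(ii)$ in Theorem~\ref{th1}}

\subsection{Reduction of the problem}

Suppose that $T_{k,m}$ is bounded to $\mathcal S'$. Let $\varphi\in\mathcal S$ be such that $\check\varphi(\xi)=\int\exp(ix\cdot\xi)\varphi\,dx$ has compact support, and set $\Lambda((c_i)_{i\in I})=\int F_I(1)\cdot\varphi\,dx$. On waves, $\Lambda=a_I(1)\cdot\check\varphi(\xi_I)$. By polarization,
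\begin{equation}\label{assume}
|\Lambda(v_1,\dots,v_k,w_1,\dots,w_m)|\leq C_\varphi\prod\|v_i\|_2\prod\|w_j\|_{\Bq}
\end{equation}
for complex Schwartz data.

This extends to the case where some $w_j$ are finite sums of waves of non-zero frequencies. Indeed, let $\widehat\psi\in C_c^\infty$ and $\psi(0)=1$. As $\rho\to0$, the Schwartz fields $\PP(\psi(\rho x)w_j)$ have norms at most $C\|w_j\|_{\Bq}+o(1)$, and $\Lambda$ converges because the symbols are continuous.

\subsection{The case $m\geq2$, $q>2$}

Apply Lemma~\ref{nonzero}(b) with $n=k+m-2$. Replace the waves $p_j$ by Schwartz fields $c_j$ whose spectra are concentrated near their frequencies, and choose $\varphi$ so that $\Lambda(p_\circ,c_K)\neq0$. For the pair~(\ref{pair}), Lemma~\ref{fusion} gives
$$
\Lambda(p_+^\lambda,p_-^\lambda,c_K)\longrightarrow\Lambda(p_\circ,c_K).
$$
Moreover $\Lambda(p_+^\lambda,p_-^{\lambda'},c_K)=0$ if $\lambda\neq\lambda'$ are large powers of $2$, since $\check\varphi$ has compact support. Let $w_\pm$ be the sum of the fields $p_\pm^\lambda$ over $N$ large powers of $2$. Then $|\Lambda(w_+,w_-,c_K)|\gtrsim N$ while $\|w_\pm\|_{\Bq}\lesssim N^{1/q}$. This contradicts~(\ref{assume}).

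\subsection{The case $k>k_*$}\label{conc}

Here the $L^2$ data concentrate at a point. Let $k\geq2$, and take a cluster $(\theta_i^0,e_i^0)_{i\in I}$ of $k$ waves. With a bump function $\psi\geq0$, $\psi(0)>0$, and a small $\rho$, define
$$
e_i(\theta)=\psi\Big(\frac{\theta-\theta_i^0}\rho\Big)P(\theta)e_i^0,\qquad c_i(x)=\int e_i(\theta)\exp(ix\cdot\theta)\,d\theta,\qquad c_i^\lambda(x)=\lambda c_i(\lambda x).
$$
Thus $c_i^\lambda$ is a superposition of the waves $(\lambda\theta,\lambda e_i(\theta))$, and $\|c_i^\lambda\|_2=\lambda^{1-d/2}\|c_i\|_2$. For fixed waves $p_K$, write $\Lambda(c_I^\lambda,p_K)$ as an integral in $\theta_1,\dots,\theta_k$, and replace the variable $\theta_k$ by $\xi_\circ=\lambda\sum\theta_i$. This variable ranges over a fixed compact set, so Lemma~\ref{fusion} yields
\begin{equation}\label{limit}
\lambda^d\Lambda(c_I^\lambda,p_K)\longrightarrow\Lambda^M(p_K)\overset{def}{=}\int a_{\{\circ\}\cup K}(1)\cdot\check\varphi(\xi_\circ+\xi_K)\,d\xi_\circ,\qquad p_\circ=\pi_M(\xi_\circ).
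\end{equation}
Here $M$ is the integral, over $\sum\theta_i=0$, of the stresses of the clusters $(\theta_i,e_i(\theta_i))$. As $\rho\to0$, a positive multiple of $M$ tends to the stress of the original cluster. By Lemma~\ref{nonzero}(a), the matrices $M$ so obtained span the symmetric matrices. Note that $\Lambda^M$ is linear in $M$. Finally, by Lemma~\ref{nonzero}(b),
\begin{equation}\label{nz}
\mbox{for each value of $|K|$ there are $\varphi$, $p_K$ and a real $e$ with }\Lambda^{e\otimes e}(p_K)\neq0 .
\end{equation}

Take $|K|=m$. By~(\ref{assume}), the left-hand side of~(\ref{limit}) is $O(\lambda^{d-k(d-2)/2})$. If $k>k_*$, this forces $\Lambda^M=0$ for all $M$ and $\varphi$, against~(\ref{nz}).

\subsection{The case $k=k_*$}

The same argument now gives, for all symmetric $M$ and all finite sums $w_j$ of waves of non-zero frequencies,
\begin{equation}\label{assume2}
|\Lambda^M(w_1,\dots,w_m)|\leq C_{M,\varphi}\prod\|w_j\|_{\Bq}.
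\end{equation}
Insert a wave $(\lambda\theta,\lambda e)$ in $\Lambda^M$. In the integral~(\ref{limit}), $\xi_\circ+\lambda\theta$ then stays bounded, and $\lambda^{-1}p_\circ\to(-\theta,e')$ with $e'=iP(\theta)M\theta$. By Lemma~\ref{fusion},
\begin{equation}\label{limit2}
\Lambda^M\big((\lambda\theta,\lambda e),p_K\big)\longrightarrow\Lambda^{M'}(p_K),\qquad M'=\frac{e\otimes e'+e'\otimes e}{2|\theta|^2}.
\end{equation}

\emph{Suppose $m\geq1$ and $q>1$.} Choose $\varphi,p_K,e$ by~(\ref{nz}) with $|K|=m-1$. Take a unit vector $\theta\perp e$ and $M=e\otimes\theta+\theta\otimes e$. Then $M'=ie\otimes e$, so the limit~(\ref{limit2}) is not zero. Summing over $N$ large powers of $2$, we get $N\lesssim N^{1/q}$ from~(\ref{assume2}), which is absurd.

\emph{Suppose $m\geq2$ and $q=1$.} Make the same choices with $|K|=m-2$. Let $h=\sum h_\xi\exp(ix\cdot\xi)$ be a trigonometric polynomial with $h_0=0$. For a real $f$ and a unit vector $\nu\perp f$, use in~(\ref{assume2})
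$$
w_1=\lambda f\exp(i\lambda\nu\cdot x),\qquad w_2=\lambda\PP\big(hf\exp(-i\lambda\nu\cdot x)\big).
$$
The product of their norms is at most $C\|h\|_\infty+o(1)$. Lemma~\ref{fusion} gives $|\sum h_\xi\Lambda^M(\pi_{f\otimes f}(\xi),p_K)|\lesssim\|h\|_\infty$, and by linearity $f\otimes f$ can be replaced by $M$. Apply this to $h(\lambda x)$ and use~(\ref{limit2}):
$$
\Big|\sum h_\xi\,\mu(\xi)\Big|\lesssim\|h\|_\infty,\qquad\mu(\xi)=\Lambda^{M(\xi)}(p_K),\quad M(\xi)=\frac{P(\xi)M\xi\otimes P(\xi)M\xi}{|\xi|^2}.
$$
Take for $h$ the periodization of a function $g$ with $\widehat g\in C_c^\infty(\R^d\setminus0)$, and let the period tend to infinity. We get $|\int\mu\,\widehat g|\lesssim\|g\|_\infty$. So $\mu$ agrees away from the origin with the Fourier transform of a finite measure. Being homogeneous of degree zero, it is constant. But $\mu(\theta)=\Lambda^{e\otimes e}(p_K)\neq0$, while $\mu$ vanishes at the eigenvectors of $M$. This contradiction settles the last case. $\blacksquare$

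\section{Proof of $(i)$ in Theorem~\ref{th2}}

\subsection{Reduction of the problem}

From now on $d=3$. Being bounded for positive times, $w$ belongs to $C^1((0,T];H^n)$ for all $n$. The smoothing estimate for bounded mild solutions~\cite[Section 4]{KNSS}, applied from time $t/2$, gives for small $\eps_0$
\begin{equation}\label{smooth}
\|\nabla^nw(t)\|_\infty\lesssim\eps\,t^{-(n+1)/2},\qquad0\leq n\leq4 .
\end{equation}

\begin{claim}
If $0<\tau<T$ and $u$ is a Leray solution on $[\tau,T]$, then $\|u(T)-w(T)\|_2\leq(1+C\eps)\|u(\tau)-w(\tau)\|_2$.
\end{claim}

Applied to $u(\cdot-\tau)$ on $[\tau,t]$, the claim bounds $\|u(t-\tau)-w(t)\|_2$ by $(1+C\eps)\|u_0-w(\tau)\|_2$. Letting $\tau\to0$ gives $(i)$.

In this section times range over $[\tau,T]$, implicit constants are absolute, and $\|f\|_\cE=\sup_t\|f(t)\|_2+\nn{\nabla f}$. Let $W$ be divergence free and Lipschitz in time with values in every $H^n$, and put $V=u-W$. The energy inequality and the equation tested against $W$ give
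\begin{equation}\label{rel}
\begin{gathered}
\frac12\|V(t)\|_2^2+\int_\tau^t\|\nabla V\|_2^2\leq\frac12\|V(\tau)\|_2^2-\int_\tau^t\mathcal R,\\
\mathcal R=\int\partial_tW\cdot V+(\nabla W-W\otimes u):\nabla V\,dx .
\end{gathered}
\end{equation}
The choice $W=w$ loses a power of $T/\tau$, because $u-w$ displaces the small scales of $w$. We shall let $W$ follow this displacement. Where it is too irregular we smooth it, and arrange for the transported part of $W$ to be small there.

\subsection{The change of variables}

\begin{proposition}\label{change}
Let $\mu>0$. There exist a field $X$, Lipschitz in time with values in every $W^{n,\infty}$, with $X(\tau)=0$ and $|\nabla X|\leq\frac12$, and an increasing family of open sets $\Omega_t$, with the following properties. Put
\begin{gather*}
Z(t,y)=y+X(t,y),\qquad U=u\circ Z-w,\qquad N=\mu+\|U\|_\cE,\\
d_t(y)=\operatorname{dist}(y,\Omega_t^c),\qquad L(t,y)=\sqrt t+d_t(y).
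\end{gather*}
Then
\begin{gather}
\frac{\|X(t)\|_2}t+\frac{\|\nabla X(t)\|_2}{\sqrt t}+\nn{\frac{\nabla X}t}+\nn{\frac{\nabla^2X}{\sqrt t}}\lesssim N,\label{X1}\\
\nn{\frac{U-\partial_tX}L}\lesssim N,\qquad\int_\tau^T|\Omega_t|\frac{dt}{t^2}\lesssim N^2 .\label{X2}
\end{gather}
\end{proposition}

\textsc{Proof:} \emph{Step 1: a truncation operator.} Let $U^*$ be a measurable field, bounded in $C^1_b\cap H^1$ uniformly in time. Define
\begin{gather*}
Y=\int_\tau^tU^*ds,\qquad\Theta(t)=\int_\tau^t\|\nabla U^*\|_2\,ds,\\
H(t,y,R)=\int_\tau^t\cM_R\nabla U^*(s,y)\,ds,\qquad H(t,y)=\int_\tau^t\cM\nabla U^*(s,y)\,ds,
\end{gather*}
and $\Omega_t=\{y:H(t,y)>c_0\}$, with a small absolute constant $c_0$. Then $\|H(t)\|_2+|\Omega_t|^{1/2}\lesssim\Theta(t)$. The function $H(t,y,R)$ is non-increasing in $R$, and is at most $H(t,y')$ for $y'\in B(y,R)$. So it is at most $c_0$ when $R>d_t(y)$.

Let $\phi$ be smooth and non-decreasing, equal to $0$ on $[0,c_0]$ and to $1$ on $[2c_0,\infty)$. Set
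\begin{equation}\label{trunc}
X^0=Y+\int_0^\infty\phi(H(t,y,R))\,\partial_RY_R\,dR,\qquad X=(X^0)_{\sqrt t}\,.
\end{equation}
For $\beta\in[c_0,2c_0]$ let $\ell_\beta(t,y)=\inf\{R>0:H(t,y,R)\leq\beta\}$. This is $1$-Lipschitz in $y$, because $H(t,y',R+|y-y'|)\leq H(t,y,R)$. By Fubini's theorem,
$$
X^0(t,y)=\int\phi'(\beta)\,Y_{\ell_\beta(t,y)}(t,y)\,d\beta .
$$
By~(\ref{moll}), $|\nabla Y_R|+|\partial_RY_R|\lesssim H(t,y,R)$. The left-hand side is continuous in $R\geq0$, so it is $\lesssim\min(\beta,H(t,y))$ at $R=\ell_\beta$. Therefore
$$
|\nabla X^0|\leq C\min(c_0,H(t,y)),\qquad|X^0|\leq C\cM Y,
$$
with $C$ independent of $c_0$. We fix $c_0$ so that $|\nabla X^0|\leq\frac12$. Then $|\nabla X|\leq\frac12$ and
\begin{equation}\label{X3}
\|X(t)\|_2\lesssim\|Y(t)\|_2,\qquad\|\nabla X(t)\|_2+\sqrt t\,\|\nabla^2X(t)\|_2\lesssim\Theta(t).
\end{equation}

Next, differentiate~(\ref{trunc}) in time:
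$$
\partial_tX^0-U^*=\int_0^{d_t(y)}\Big(\phi(H)\,\partial_RU^*_R+\phi'(H)\,(\cM_R\nabla U^*)\,\partial_RY_R\Big)dR,
$$
where $H=H(t,y,R)$. Since $\phi'(H)|\partial_RY_R|\lesssim1$, this is $O(d_t\,\cM\nabla U^*)$. Moreover $|U^*_{\sqrt t}-U^*|\lesssim\sqrt t\,\cM\nabla U^*$, and the time derivative of the last mollifier in~(\ref{trunc}) contributes $O(t^{-1/2}\cM\nabla X^0)$. As $d_t$ is $1$-Lipschitz,
\begin{equation}\label{X4}
|\partial_tX-U^*|\lesssim L\,\big(\cM\cM\nabla U^*+t^{-1}\cM H(t,\cdot)\big).
\end{equation}

\emph{Step 2: a fixed point.} Choose $h>0$ such that $\tau^{-1/2}\nn{u-u_h}+\nn{\nabla(u-u_h)}\leq\mu$. Let $\mathcal K$ be the closed set of $X\in C([\tau,T];C^1_b)$ with $|\nabla X|\leq\frac12$. For $X\in\mathcal K$, let $\mathcal TX$ be the field~(\ref{trunc}) built from $U^*=u_h\circ Z-w$.

Denote by $A$ constants which depend on $u,w,h,\tau,T$ but not on $X$. Then $U^*$ is bounded by $A$ in $C^1_b\cap H^1$. Hence $|\Omega_t|\leq A$, $d_t\leq A$ and $|\partial_tX^0|\leq A$. So $\mathcal TX$ lies in $\mathcal K$ and has the stated regularity. The map $X(t)\mapsto U^*(t)$ is Lipschitz in $C^1_b$, the operator $\cM_R$ is $1$-Lipschitz in $L^\infty$, and the integral in~(\ref{trunc}) runs over $R\leq A$. Using the last mollifier to gain a derivative, we find
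$$
\|\mathcal TX(t)-\mathcal TX'(t)\|_{C^1_b}\leq A\int_\tau^t\|X-X'\|_{C^1_b}\,ds .
$$
An iterate of $\mathcal T$ is thus a contraction, and we take for $X$ the fixed point.

Since $Z$ is bi-Lipschitz with absolute constants,
$$
\tau^{-1/2}\nn{U-U^*}+\nn{\nabla(U-U^*)}\lesssim\mu .
$$
So $\|Y(t)\|_2\lesssim tN$ and $\Theta(t)\lesssim\sqrt tN$, and $\|\Theta/t\|_{L^2}\lesssim N$ by Hardy's inequality. Now~(\ref{X1}) and~(\ref{X2}) follow from~(\ref{X3}), (\ref{X4}) and the bound on $|\Omega_t|$. $\blacksquare$

\subsection{The comparison field}

Write the equation for $w$ as $\partial_tw=\PP\dv\sigma$, with $\sigma=\nabla w-w\otimes w$. We cut $\sigma$ off on the enlarged sets
$$
\Omega^*_s=\bigcup_{\tau\leq t\leq s}\ \bigcup_{y\in\Omega_t}B\big(y,(s/t)^{1/6}d_t(y)\big).
$$
If $2^{-j-1}s<t\leq2^{-j}s$, the set $\Omega_{2^{-j}s}$ has density at least $2^{-(j+1)/2}$ in such a ball. By the weak type inequality, $|\Omega_s^*|\lesssim\sum_{j\geq0}2^{j/2}|\Omega_{2^{-j}s}|$, where $\Omega_t=\emptyset$ for $t<\tau$. So $b(s)=s^{-1}|\Omega^*_s|^{1/2}$ satisfies
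$$
\|b\|_{L^2}^2\lesssim\sum_{j\geq0}2^{-j/2}\int_\tau^T|\Omega_t|\frac{dt}{t^2}\lesssim N^2 .
$$
Let $\chi(s)=(\mathbf 1_{\Omega_s^*})_{\sqrt s}$, $\sigma^\flat=\chi\sigma$ and $\sigma^\sharp=(1-\chi)\sigma$. By~(\ref{smooth}), for $n\leq3$,
\begin{equation}\label{sig}
\|\nabla^n\sigma^\sharp(s)\|_\infty\lesssim\eps s^{-1-n/2},\qquad\|\nabla^n\sigma^\flat(s)\|_2\lesssim\eps s^{-n/2}b(s).
\end{equation}
With $f=\PP\dv\sigma^\sharp$ and $g=\PP\dv\sigma^\flat$, integrate backwards in time:
$$
w=a+\omega+\zeta,\qquad a=w(T),\qquad\omega(t)=-\int_t^Tf\,ds,\qquad\zeta(t)=-\int_t^Tg\,ds .
$$

\begin{lemma}\label{omega}
One has $|\omega|\lesssim\eps/L$, $|\nabla\omega|\lesssim\eps/t$, $|\zeta|\lesssim\eps/\sqrt t$ and $\|\zeta\|_\cE\lesssim\eps N$.
\end{lemma}

\textsc{Proof:} Summing Littlewood-Paley pieces, (\ref{sig}) gives $|f|\lesssim\eps s^{-3/2}$ and $|\nabla f|\lesssim\eps s^{-2}$. This bounds $\nabla\omega$. Let $s\geq t$ and $r=(s/t)^{1/6}d_t(y)$. If $r\geq2\sqrt s$, then $\sigma^\sharp(s)$ vanishes on $B(y,r/2)$. The kernel of $\PP\dv$ is $O(|y|^{-4})$ away from the origin, so $|f(s,y)|\lesssim\eps/(sr)$. In all cases,
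$$
|f(s,y)|\lesssim\frac\eps{s(\sqrt s+r)}\leq\frac\eps{s\,L(t,y)}\Big(\frac ts\Big)^{1/6}.
$$
Integrating in $s$ bounds $\omega$, and hence $\zeta=w-a-\omega$. Next, $\|\nabla\zeta(t)\|_2\lesssim\eps\int_t^Tb\,\frac{ds}s$, so $\nn{\nabla\zeta}\lesssim\eps N$ by Hardy's inequality. Finally $\|\zeta(t)\|_2^2=2\int_t^T\!\int\sigma^\flat:\nabla\zeta\lesssim\eps^2N^2$. $\blacksquare$

\medskip

Let $J=\det\nabla Z$, and define $W=a+W'$ by the Piola transform
$$
W'\circ Z=\omega'\overset{def}{=}J^{-1}(\omega\cdot\nabla)Z .
$$
Equivalently, for every test field $\varphi$,
\begin{equation}\label{piola}
\int W'\cdot\varphi\,dx=\int(\omega\cdot\nabla Z)\cdot(\varphi\circ Z)\,dy .
\end{equation}
Taking for $\varphi$ a gradient shows that $W$ is divergence free. It is admissible in~(\ref{rel}), and $W(T)=w(T)$. Set
$$
z=w-W\circ Z=\zeta+z',\qquad z'=(a-a\circ Z)+(\omega-\omega').
$$
By~(\ref{smooth}) and Lemma~\ref{omega},
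$$
|z'|\lesssim\eps\Big(\frac{|X|}T+\frac{|\nabla X|}{\sqrt t}\Big),\qquad|\nabla z'|\lesssim\eps\Big(\frac{|X|}{T^{3/2}}+\frac{|\nabla X|}t+\frac{|\nabla^2X|}{\sqrt t}\Big).
$$
So~(\ref{X1}) gives
\begin{equation}\label{z}
\|z\|_\cE+\nn{t^{-1/2}z'}\lesssim\eps N .
\end{equation}

\subsection{The remainder $\mathcal R$}

We show that
\begin{equation}\label{R}
|\mathcal R(t)|\leq\kappa(t)\|\nabla V(t)\|_2\qquad\mbox{with}\quad\|\kappa\|_{L^2}\lesssim\eps N .
\end{equation}
Call a term \emph{admissible} if it obeys such a bound. Put $\widetilde V=V\circ Z$ and
$$
\Gamma=J\,(\nabla V)\circ Z=\nabla\widetilde V\,(\cof\nabla Z)^T .
$$
The $L^2$ norms of $\nabla V$, $\nabla\widetilde V$ and $\Gamma$ are comparable, and $|\Gamma-\nabla\widetilde V|\lesssim|\nabla X||\nabla\widetilde V|$. Differentiate~(\ref{piola}) in time, integrate the term $\omega\cdot\nabla\partial_tX$ by parts, and then take $\varphi=V(t)$:
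$$
\int\partial_tW\cdot V\,dx=\int(f+f\cdot\nabla X)\cdot\widetilde V\,dy+\int(\omega'\otimes\partial_tX-\partial_tX\otimes\omega'):\Gamma\,dy .
$$
Let $E=U-\partial_tX$. We have
$$
u\circ Z=U+w,\qquad W\circ Z=\omega'+a\circ Z=w-z,\qquad\partial_tX=\widetilde V-z-E,
$$
and $\int(\widetilde V\otimes\omega'):\Gamma\,dy=\int(W'\cdot\nabla V)\cdot V\,dx=0$. The two occurrences of $\omega'\otimes U$ in $\mathcal R$ cancel, and there remains
$$
\mathcal R=\int(f+f\cdot\nabla X)\cdot\widetilde V+\int\big(\sigma+\zeta\otimes(w+\omega)+S\big):\Gamma,
$$
where
\begin{multline*}
S=\big((\nabla W)\circ Z-\nabla w\big)+z'\otimes(w+\omega')+\zeta\otimes(\omega'-\omega)\\
-(a\circ Z)\otimes U+E\otimes\omega'-\omega'\otimes E .
\end{multline*}
Since $(\nabla W)\circ Z=(\nabla w-\nabla z)(\nabla Z)^{-1}$, Lemma~\ref{omega} gives
$$
|S|\lesssim|\nabla z|+\eps\Big(\frac{|\nabla X|}t+\frac{|z'|}{\sqrt t}+\frac{|U|}{\sqrt T}+\frac{|E|}L\Big).
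$$
By~(\ref{X1}), (\ref{X2}) and~(\ref{z}), the contribution of $S$ is admissible. As $|\sigma+\zeta\otimes(w+\omega)|\lesssim\eps/t$, replacing $\Gamma$ by $\nabla\widetilde V$ in the other terms makes an admissible error. Three terms are left.

\begin{itemize}
\item By~(\ref{dc2}), $|\int(f\cdot\nabla X)\cdot\widetilde V|\lesssim\eps t^{-1}\|\nabla X\|_2\|\nabla\widetilde V\|_2$, which is admissible.

\item Write $f=\dv\sigma^\sharp-\nabla\Pi$, where $\Pi=\Delta^{-1}\dv\dv\sigma^\sharp$ satisfies $\|\Pi\|_{BMO}\lesssim\eps/t$. Since $\operatorname{tr}\Gamma=0$,
$$
\int f\cdot\widetilde V+\sigma:\nabla\widetilde V=\int\sigma^\flat:\nabla\widetilde V+\int\Pi\,(I-\cof\nabla Z):\nabla\widetilde V .
$$
The rows of $\cof\nabla Z$ are divergence free. By~(\ref{dc1}) and~(\ref{sig}), this expression is $\lesssim\eps(b+t^{-1}\|\nabla X\|_2)\|\nabla\widetilde V\|_2$, which is admissible.

\item With $\bar w=w+\omega$, the last term equals $-\int_t^T\!\int(\bar w(t)\cdot\nabla\widetilde V(t))\cdot g(s)\,dy\,ds$. We have
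$$
\bar w(t)=\bar w(s)-\PP\dv\int_t^s(\sigma+\sigma^\sharp),
$$
where $|\bar w(s)|\lesssim\eps/\sqrt s$ and the integral is $O(\eps\log\frac st)$. Use H\"older's inequality on the first part and~(\ref{dc2}) on the second. By~(\ref{sig}), the term is
$$
\lesssim\eps^2\|\nabla\widetilde V\|_2\int_t^T\Big(1+\log\frac st\Big)b(s)\frac{ds}s .
$$
It is admissible by Hardy's inequality.
\end{itemize}
This proves~(\ref{R}).

\subsection{Conclusion}

Let $D=\|u(\tau)-w(\tau)\|_2$. Since $Z(\tau)$ is the identity, $\|V(\tau)\|_2\leq D+C\eps N$. By~(\ref{rel}) and~(\ref{R}),
$$
\|V(t)\|_2^2+\int_\tau^t\|\nabla V\|_2^2\leq(D+C\eps N)^2 .
$$
As $U=\widetilde V-z$, this gives $N\lesssim\mu+D+\eps N$. The number $N$ is finite, so $N\lesssim\mu+D$ if $\eps_0$ is small. Hence $\|u(T)-w(T)\|_2=\|V(T)\|_2\leq D+C\eps(\mu+D)$, and the claim follows as $\mu\to0$. $\blacksquare$

\section{Proof of $(ii)$ in Theorem~\ref{th2}}\label{sectaylor}

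By Proposition~\ref{propB}(a), $\cL$ has norm $O(\eps)$ on $\cY_1,\dots,\cY_5$. So $G_k$ is well defined for $k\leq5$, and $\|G_k\|_{\cY_k}\lesssim\|v_0\|_2^k$. The case $v_0=0$ is covered by $(i)$. Otherwise we rescale so that $\|v_0\|_2=1$, and then $\delta=t^{-1/4}$. The difference $v=u-w$ satisfies
$$
v=e^{t\Delta}v_0+\cL v+B(v,v),\qquad[v]_2\lesssim\delta .
$$

\subsection{Regularity after an initial layer}

We claim that, for an absolute constant $t_0$,
\begin{equation}\label{layer}
[v]_\infty(t)\lesssim\delta(t)\qquad\mbox{if }t\geq t_0 .
\end{equation}
Use~(\ref{rel}) with $W=w$, starting from a time in $(t/4,t/2)$ at which the energy inequality holds. With $(i)$, this gives $\int_{t/2}^t\|\nabla v\|_2^2\lesssim1$. So there is $s_0\in(t/2,3t/4)$, from which the energy inequality holds, such that $\|v(s_0)\|_6\lesssim\|\nabla v(s_0)\|_2\lesssim t^{-1/2}$.

By Leray's theory~\cite{L}, $u$ coincides after $s_0$ with the strong solution issued from $u(s_0)\in H^1$, and the latter continues as long as it stays bounded. The quantity $y(s)=\sup_{s_0<s'\leq s}(s'-s_0)^{1/4}\|v(s')\|_\infty$ is continuous and tends to $0$ at $s_0$. Duhamel's formula and~(\ref{oseen}) give, for $s\leq t$,
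$$
y\lesssim t^{-1/2}+\eps y+t^{1/4}y^2 .
$$
If $t_0$ is large and $\eps_0$ small, a continuity argument yields $y\lesssim t^{-1/2}$ up to time $t$. This proves~(\ref{layer}).

\subsection{The remainders of order $n\leq4$}

Let $R_0=v$ and $R_n=v-\sum_{k\leq n}G_k$. For $1\leq n\leq5$,
\begin{equation}\label{Rn}
R_n=\cL R_n+B(R_{n-1},v)+\sum_{i=1}^{n-1}B(G_i,R_{n-i}).
\end{equation}
By~(\ref{oseen}), $\cL$ has norm $O(\eps)$ on $L^\infty L^2$, and also for the norm $\sup t^{-1/2}\|\cdot\|_1$. The first fact shows that $R_1=\sum_j\cL^jB(v,v)$, and the second that $[R_1]_1\lesssim\delta^2$. Put $\rho_n=[R_n]_1+[R_n]_2$. The bounds on the $G_k$ give the crude estimates
\begin{equation}\label{crude}
[R_n]_2\lesssim\delta+\delta^n,\qquad\rho_n\lesssim\delta+\delta^{\max(n,2)}\qquad(1\leq n\leq5).
\end{equation}
For $t\geq2t_0$, apply~(\ref{basic}) to~(\ref{Rn}) with $r=1$ and $p=1,2$, using~(\ref{layer}) when $s\geq t/2$:
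\begin{equation}\label{rho}
\begin{gathered}
\rho_n(t)\lesssim\int_0^t\Big(\frac st\Big)^{\frac32}\Big(1-\frac st\Big)^{-\frac12}(\eps\rho_n+h_n)(s)\frac{ds}s,\\
h_n=\delta\,[R_{n-1}]_2+\sum_{i=1}^{n-1}\langle G_i\rangle_2[R_{n-i}]_2 .
\end{gathered}
\end{equation}

Suppose that $\max(n,2)\leq\gamma\leq\frac{11}2$ and $h_n\lesssim\delta^\gamma$. By~(\ref{crude}), $\delta^{-\gamma}\rho_n$ is bounded on $(0,T]$, and by an absolute constant for $t\leq2t_0$. By~(\ref{rho}), its supremum $A$ satisfies $A\lesssim1+\eps A$. Hence $\rho_n\lesssim\delta^\gamma$. Taking $\gamma=n+1$, we obtain by induction $\rho_n\lesssim\delta^{n+1}$ for $n\leq4$.

\subsection{The last remainder}

We now know that $h_5\lesssim\delta^6$, and~(\ref{crude}) gives $h_5\lesssim\delta^5$ for $t\leq1$. So $h_5\lesssim\delta^{11/2}$, whence $\rho_5\lesssim\delta^{11/2}$. Since $R_4=G_5+R_5$,
$$
\delta^{-6}h_5\lesssim\delta^{-1}\quad(t\leq1),\qquad\delta^{-6}h_5\lesssim\delta^{1/2}+\sum_{i=2}^5\delta^{-i}\langle G_i\rangle_2\quad(t\geq1).
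$$
As $G_i\in\cX^i_{2,1}$ for $i\geq2$, the function $\delta^{-6}h_5$ is bounded in $L^1\cap L^\infty(dt/t)$. The contribution of $h_5$ to~(\ref{rho}) is therefore $O(\delta^6)$. This ends the proof if $\eps=0$.

If $\eps>0$, let $\gamma=6-C_1\eps$ and $A=\sup\delta^{-\gamma}\rho_5$. Provided $\gamma\geq5$, $A$ is finite, and~(\ref{crude}), (\ref{rho}) give
$$
A\lesssim1+\frac\eps{6-\gamma}A=1+\frac A{C_1}.
$$
Choosing $C_1$ large and then $\eps_0$ small, we get $A\lesssim1$. $\blacksquare$

\begin{remark}
Suppose only that $\sqrt t\,\|w(t)\|_\infty$ is bounded and tends to $0$ with $t$. By~\cite{M}, this holds for Leray solutions in $C([0,T];B^{-1}_{\infty,\infty})$. Then $u(T)$ is a polynomial of degree five in $v_0$, up to $O(\|v_0\|_2^\gamma)$ as $v_0\to0$, for every $\gamma<6$. Indeed, apply the theorem and~(\ref{layer}) at a small time $t_1$. Near $w(t_1)$ in $L^2\cap L^\infty$, the flow from $t_1$ to $T$ is a composition of finitely many convergent Picard series. It is thus analytic, and it is Lipschitz for the $L^2$ norm by the energy estimate.
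\end{remark}

\section{Proof of $(iii)$ in Theorem~\ref{th2}}

\subsection{Idea behind the counterexample}

A concentrated perturbation can evolve nonlinearly for a time $\|v_0\|_2^4$. It leaves behind a stress $\iint u\otimes u$ of size $\|v_0\|_2^6$. By Lemma~\ref{nonzero}, this stress is not a polynomial in the data.

\subsection{The counterexample}

Apply Subsection~\ref{conc} with $k=7$ and $K=\emptyset$. By polarization, there are $\varphi$ and a real Schwartz field $c$, with compact spectrum away from the origin, such that
\begin{equation}\label{seven}
\lambda^3\langle F_7(c^\lambda)(1),\varphi\rangle\not\to0,\qquad c^\lambda(x)=\lambda c(\lambda x).
\end{equation}
By~(\ref{oseen}), for $p=2,6$,
$$
\|B(f,g)(t)\|_p\lesssim\int_0^t(t-s)^{-3/4}\|f\|_p\|g\|_6\,ds .
$$
So $B$ is bounded on $L^2L^2\cap L^4L^6$ over $(0,\infty)$, by the Hardy-Littlewood-Sobolev inequality. The series $u_\kappa=\sum\kappa^nF_n(c)$ converges in this space for complex $|\kappa|\leq\kappa_0$. For real $\kappa$ it is smooth, and it is the only Leray solution with data $\kappa c$, by the Prodi-Serrin criterion.

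Let $u_\kappa^\lambda(t,x)=\lambda u_\kappa(\lambda^2t,\lambda x)$, which has data $\kappa c^\lambda$, and set
$$
g_\lambda(\kappa)=\lambda^3\langle u^\lambda_\kappa(1)-\kappa e^\Delta c^\lambda,\varphi\rangle=\lambda^3\int_0^1\!\!\int u_\kappa^\lambda\otimes u_\kappa^\lambda:\nabla e^{(1-s)\Delta}\PP\varphi\,dx\,ds .
$$
These functions are holomorphic and uniformly bounded for $|\kappa|<\kappa_0$, because $\nn{u_\kappa^\lambda}^2=\lambda^{-3}\nn{u_\kappa}^2$.

Suppose that a polynomial $Q$ as in $(iii)$ exists. Since $\|c^\lambda\|_2^6=\lambda^{-3}\|c\|_2^6$, there are polynomials $Q_\lambda$ of degree at most six such that $g_\lambda(\kappa)-Q_\lambda(\kappa)\to0$ for real $\kappa$. Every limit point of the normal family $(g_\lambda)$ is then a polynomial of degree at most six. So the coefficient of $\kappa^7$ in $g_\lambda$ tends to zero, which contradicts~(\ref{seven}). $\blacksquare$

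\end{document}
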